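\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{The multifractal spectrum of a self-similar measure is not determined by its exact overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract}.

For an exponentially separated self-similar measure on the line, the dimension and the $L^q$-spectrum for $q\ge0$ depend only on the contraction ratios and the weights. In this range the multifractal formalism is known to hold, except possibly on one interval of local dimensions produced by a phase transition. For equicontractive measures we give a necessary and sufficient condition for the formalism on that interval. It holds at every point of the interval or at none, and the answer does not depend on the weights. It holds exactly when one can restrict the digits to a set of positions of density $\beta\in(0,1)$ and obtain a set of box dimension at most $\beta$.

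Both cases occur. For a sum $X+tX'$ of two biased Cantor variables the formalism fails for all $t$ outside a set of dimension zero, but it holds for the badly approximable number $t=\sum_j3^{-2^j}$. Moreover, no single formula gives the spectrum of upper local dimensions outside a zero-dimensional set of $t$.

\section{Introduction and statement of results}

Let $\mu$ be a compactly supported Borel measure on $\mathbb{R}$. We write $\udim\mu(x)$ and $\ldim\mu(x)$ for the upper and lower limits of $\log\mu(B(x,r))/\log r$ as $r\to0$, and $\dim\mu(x)$ when they agree. We consider two multifractal spectra,
\[
f_H(\alpha)=\dim_H\{x:\dim\mu(x)=\alpha\},\qquad
F_H(\alpha)=\dim_H\{x:\udim\mu(x)\le\alpha\}.
\]
Clearly $f_H\le F_H$. The $L^q$-spectrum and its Legendre transform are
\[
\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu(B(x_i,r))^q}{\log r},\qquad
\tau^*(\alpha)=\inf_{q\in\mathbb{R}}\,(q\alpha-\tau(q)),
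\]
the supremum being over families of disjoint balls centered in the support. The multifractal formalism holds at $\alpha$ if $f_H(\alpha)=\tau^*(\alpha)$.

For self-similar measures without overlap the formalism holds at all $\alpha$ \cite{CM}. With overlap it can break down in the part of the spectrum that corresponds to $q<0$ \cite{HL,S05,Te}. Shmerkin \cite{S05} showed, for a class of measures with integer base and integer digits, that it is restored on any closed interval inside the interior of the support, and conjectured the same for every self-similar measure supported on an interval. Feng and Lau \cite{FL} proved a local form of the formalism under the weak separation condition. Under that condition nothing goes wrong for $q\ge0$.

Beyond weak separation, the guiding principle has been that only exact overlaps matter. Hochman \cite{Ho} computed the dimension under exponential separation, and this hypothesis has recently been removed \cite{OA,KK}. Shmerkin \cite{S19} computed $\tau(q)$ for $q\ge1$ under exponential separation. Combining this with a theorem of Feng \cite{Fe} and their own results for $0\le q\le1$, Barral and Feng \cite{BF} obtained the formalism for all $\alpha\in[\tau'(\infty),\tau'(0+)]$ outside one open interval, which appears when $\tau$ has a corner. They left that interval undecided. We give an exact criterion for it when the contraction ratios are equal, and find that the guiding principle is false there.

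Fix $0<\lambda<1$, a finite set $\ma\subset\mathbb{R}$ of digits, and a probability vector $\bp=(p_a)_{a\in\ma}$ with positive entries. For a finite or infinite word $\omega$ put
\[
\pi(\omega)=\sum_{j\ge1}\omega_j\lambda^j .
\]
Let $\nu_\bp$ be the Bernoulli measure on $\ma^\bbn$ and let $\mu=\pi\nu_\bp$. Logarithms and entropies are to the base $1/\lambda$, unless another base is shown. Put $T(q)=-\log\sum_ap_a^q$.

\begin{definition}
The digits are \emph{exponentially separated} if there is $c>0$ such that, for infinitely many $n$, we have $|\pi(\sigma)-\pi(\sigma')|\ge c^n$ for all distinct $\sigma,\sigma'\in\ma^n$. The weights have a \emph{phase transition} if $H(\bp)>1$ and $\max_ap_a>\lambda$.
\end{definition}

We assume both properties throughout. (Without a phase transition the exceptional interval of \cite{BF} is empty.) By \cite[Theorem 6.6]{S19},
\begin{equation}\label{eq:tau}
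\tau(q)=\min\{q-1,T(q)\}\qquad(q\ge1).
\end{equation}
The two branches cross at a unique $q_0>1$, and $\alpha_0=T'(q_0)<1$. We call $(\alpha_0,1)$ the \emph{gap}. On its closure
\[
\tau^*(\alpha)=\ell(\alpha):=1-q_0(1-\alpha).
\]

For a set of positions $W\subset\bbn$ let
\[
K_W=\Big\{\sum_{j\in W}a_j\lambda^j:a_j\in\ma\Big\}.
\]
We write $\udim_M$ for upper box dimension. Our main result is the following.

\begin{theorem}\label{theo:criterion}
The following are equivalent.
\begin{enumerate}
\item $F_H(\alpha)=\tau^*(\alpha)$ for some $\alpha$ in the gap.
\item $f_H(\alpha)=\tau^*(\alpha)$ for every $\alpha$ in the gap.
\item Some $W\subset\bbn$ has density $\beta\in(0,1)$ and satisfies $\udim_MK_W\le\beta$.
\item For every $\beta\in(0,1)$ there is $W\subset\bbn$ of density $\beta$ such that $\udim_MK_W\le\beta$ and $W\triangle(W+1)$ has density zero.
\end{enumerate}
If they fail, then $f_H\le F_H<\tau^*$ at every point of the gap.
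\end{theorem}

Thus the formalism holds on the whole gap or nowhere in it. Condition 3 involves neither the weights nor any measure. It asks for a great deal: since $|\ma|>1/\lambda$, the expected dimension of $K_W$ is $\min\{1,\beta\log|\ma|\}>\beta$. It can nevertheless be met.

Let $s_2(n)$ be the number of ones in the binary expansion of $n$. For an integer $d\ge2$, let $\mathcal{R}_d$ be the set of sums $\sum_{n\ge0}c_nd^{-n}$, $c_n\in\mathbb{Z}$, for which there is $k$ such that $|c_n|\le(n+2)^k$ for all $n$, and $c_n=0$ whenever $s_2(n)>k$. This is a ring, because $s_2$ is subadditive. It is uncountable and contains $\sum_jd^{-2^j}$.

\begin{theorem}\label{theo:field}
If $\lambda=1/d$ and the digits lie in the field of fractions of $\mathcal{R}_d$, then the multifractal formalism holds on the whole gap.
\end{theorem}

In the other direction, suppose that $\lambda\in(0,1)$ and the digits are real analytic functions of a parameter $u$ in a compact interval. The family is \emph{non-degenerate} if $\pi_u(\omega)-\pi_u(\omega')$ does not vanish identically for any distinct $\omega,\omega'\in\ma^\bbn$.

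\begin{theorem}\label{theo:families}
In a non-degenerate family the following holds for all $u$ outside a set of Hausdorff dimension zero. The digits are exponentially separated and, for every $\bp$ with a phase transition, $F_H<\tau^*$ on the whole gap.
\end{theorem}

One example shows all of this at once. Let $X,X'$ be independent copies of $\sum_j\xi_j3^{-j}$, where the $\xi_j$ are independent and equal $0$ or $2$ with probabilities $1/3$ and $2/3$. Let $\mu_t$ be the law of $X+tX'$. For rational $t$ it has, after rescaling, integer base and integer digits. For every irrational $t>0$ it is exponentially separated, with
\[
q_0=3,\qquad \alpha_0=2-\tfrac{16}{9}\log_32=0.878\ldots,\qquad \ell(\alpha)=3\alpha-2 .
\]
So all irrational $t$ give the same dimension and the same $\tau$ on $[0,\infty)$.

\begin{theorem}\label{theo:cantor}
For the measures $\mu_t$ the following hold.
\begin{enumerate}
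\item If $t=\sum_{j\ge0}3^{-2^j}$, then $f_H(\alpha)=3\alpha-2$ on $(\alpha_0,1)$.
\item For all $t$ outside a set of Hausdorff dimension zero, $F_H(\alpha)<3\alpha-2$ on $(\alpha_0,1)$.
\item For every $\alpha\in(\alpha_0,1)$ and $\eps>0$, the set of $t$ such that
\[
3\alpha-2-\eps<F_H(\alpha)<3\alpha-2
\]
has positive Hausdorff dimension.
\end{enumerate}
\end{theorem}

The number in item 1 has bounded partial quotients \cite{Sha}, so its digit system is as well separated as any in the family. By items 2 and 3, $F_H(\alpha)$ is not constant on the complement of any zero-dimensional set of parameters. Hence $F_H$ admits no analogue of the theorems of Hochman and Shmerkin.

The mechanism is as follows. At $q_0$ two kinds of words are equally efficient: those typical for $\bp$, and those typical for a tilted vector $\bp^*$. A point realizing $\tau^*(\alpha)$ must use the first kind on a set $W$ of positions and the second kind elsewhere. The digits in $W$ carry more entropy than the corresponding scales can hold, and the excess reappears at finer scales. The formalism holds precisely when all of the excess can be made to land in $W$ again.

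The set $W$ in Theorem \ref{theo:field} is of the ``niveau'' type that Ruzsa \cite{Ru} used to show that thin sets are not essential components. Our other tools are Hochman's inverse theorem, the dimension formula of Jordan and Rapaport \cite{JR}, the Kaimanovich--Vershik inequality \cite{KV}, Marton's coupling inequality \cite{Ma}, the ``tribes'' construction of Ben-Or and Linial \cite{BL}, and Kaufman's method for exceptional sets \cite{Ka}.

\section{Auxiliary results}

From now on $q=q_0$. Let
\[
p^*_a=p_a^q\lambda^{1-q},\qquad \mu^*=\pi\nu_{\bp^*},\qquad f_0=H(\bp^*).
\]
Then $\bp^*$ is a probability vector, $-\sum_ap_a^*\log p_a=\alpha_0$, and $f_0=\ell(\alpha_0)\in(0,1)$. We parametrize the gap by $\beta\in(0,1)$:
\begin{equation}\label{eq:beta}
\alpha=\beta+(1-\beta)\alpha_0,\qquad \ell(\alpha)=\beta+(1-\beta)f_0 .
\end{equation}
By (\ref{eq:tau}), the sum of $\mu(J)^q$ over the grid intervals $J$ of length $\lambda^n$ is at most $\lambda^{(q-1)n-o(n)}$. So at most $\lambda^{-\ell(\alpha)n-o(n)}$ of them have mass at least $\lambda^{\alpha n}$. The usual covering argument gives, for $\alpha$ in the gap,
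\begin{equation}\label{eq:upper}
\dim_H\{x:\ldim\mu(x)\le\alpha\}\le\ell(\alpha).
\end{equation}

For a bounded random variable $X$, or for its law, let $H_n(X)$ be the entropy of $\lfloor\lambda^{-n}X\rfloor$. It changes by $O(1)$ if $X$ is translated, or perturbed by $O(\lambda^n)$. Also $H_n(X+Y)\le H_n(X)+H_n(Y)+O(1)$. The increment $H_{n+l}(X)-H_n(X)$ is a conditional entropy up to $O(1)$, and lies between $-O(1)$ and $l+O(1)$. For independent $X,Y,Z$,
\begin{align}
H_{n+l}(X+Y)-H_n(X+Y)&\ge H_{n+l}(X)-H_n(X)-O(1),\label{eq:mono}\\
H_n(X+Y+Z)+H_n(X)&\le H_n(X+Y)+H_n(X+Z)+O(1).\label{eq:kv}
\end{align}
The first follows by conditioning on $Y$. The second is the inequality of \cite{KV}, applied to the integer parts. We write $\KL$ for relative entropy.

Besides (\ref{eq:tau}), we use three published results.
\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{JR}. If $\nu$ is a shift-invariant ergodic measure on $\ma^\bbn$ of entropy $h(\nu)$, then $\pi\nu$ has exact dimension $\min\{1,h(\nu)\}$. In particular $H_n(\pi\nu)/n$ converges to this number.
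\item[(B)] \cite[Theorem 2.7 and Proposition 5.2]{Ho}; see also \cite[Theorem 3.1]{Ra}. Since $\mu^*$ is self-similar of dimension $f_0<1$, for each $\eps>0$ there is $\delta>0$ with the following property. For all large $l$ and all probability measures $\theta$ on $[0,1]$ with $H_l(\theta)\ge\eps l$, we have $H_l(\theta*\mu^*)\ge(f_0+\delta)l$.
\item[(C)] \cite{Ma}. If $Q$ is a product measure on $\ma^N$, then any probability $P$ can be coupled with $Q$ so that the expected number of differing coordinates is $O(\sqrt{N\,\KL(P\|Q)})$.
\end{itemize}

Let $W\subset\bbn$. Denote by $\nu_W$ the product measure whose $j$-th factor is $\bp$ for $j\in W$ and $\bp^*$ for $j\notin W$. For $\omega$ with law $\nu_W$ put
\[
X_W=\pi(\omega),\qquad Z_W=\sum_{j\in W}\omega_j\lambda^j .
\]
Write $|W|_n=|W\cap[1,n]|$. Let $\partial_N(W)$ be one plus the number of $j<N$ such that exactly one of $j,j+1$ lies in $W$. Fix an integer $m_0$ with $(1-1/m_0)H(\bp)>1$, and set $W^i=W\cap(i+m_0\mathbb{Z})$.

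\begin{lemma}\label{lemma:lower}
For each $\eps>0$ there is $C$ such that, for all $W$ and $0\le n\le N$,
\begin{align*}
H_N(Z_W)-H_n(Z_W)&\ge|W\cap(n,N]|-\eps N-C\partial_N(W),\\
H_N(X_W)-H_n(X_W)&\ge|W\cap(n,N]|+f_0|(n,N]\setminus W|-\eps N-C\partial_N(W).
\end{align*}
The first inequality also holds with $Z_{W\setminus W^i}$ in place of $Z_W$ on the left.
\end{lemma}
\textit{Proof}. Cut $(n,N]$ into blocks $(k,k+l]$, with $l$ large, and a remainder. All but $\partial_N(W)$ blocks lie inside $W$ or inside its complement. By (\ref{eq:mono}), we may discard the digits outside a block when bounding the increment over it from below. The increment is then at least $H_l(\mu)-O(1)$ for a block in $W$. For $X_W$ and a block in the complement, it is at least $H_l(\mu^*)-O(1)$. By (A) these are $l-o(l)$ and $f_0l-o(l)$. Now sum over the blocks.

For the last claim, freeze every $m_0$-th digit of $\nu_\bp$ at a fixed value. The average of the $m_0$ shifts of this measure is ergodic, with entropy greater than $1$. By (A), each shift projects to a measure of exact dimension $1$, and the same argument applies. $\blacksquare$

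\medskip

We measure how far $W$ is from absorbing its own entropy by the \emph{defect}
\[
\Delta_N(W)=\max\{0,H_N(Z_W)-|W|_N\}+\partial_N(W).
\]

\begin{lemma}\label{lemma:operations}
For each $\eps>0$ there is $\delta>0$ such that, if $\Delta_N(W)$ and $\Delta_N(W')$ are at most $\delta N$ and $0\le n\le N$, then each of
\[
\Delta_N(W\cup W'),\quad\Delta_N(W\cap W'),\quad\Delta_n(W),\quad\Delta_N(W+n),\quad\Delta_N(W\setminus[1,n])
\]
is at most $\eps N$.
\end{lemma}
\textit{Proof}. The boundary terms are clear. Applying (\ref{eq:kv}) to $Z_{W\cap W'}$, $Z_{W\setminus W'}$ and $Z_{W'\setminus W}$ gives
\[
H_N(Z_{W\cup W'})+H_N(Z_{W\cap W'})\le H_N(Z_W)+H_N(Z_{W'})+O(1).
\]
Lemma \ref{lemma:lower} bounds each term on the left from below, so both are close to these lower bounds. The same lemma bounds $H_n(Z_W)$ from above in terms of $H_N(Z_W)$. Shifts follow from $H_N(Z_{W+n})=H_{N-n}(Z_W)$. The last set is the intersection of $W$ with $(n,\infty)$, which has defect $O(1)$. $\blacksquare$

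\medskip

The next proposition produces large level sets from small sets $K_W$.

\begin{proposition}\label{prop:sufficient}
Let $W$ have density $\beta\in(0,1)$, let $\alpha$ be given by (\ref{eq:beta}), and suppose that $\udim_MK_W\le\beta+\kappa$ with $\kappa\ge0$. Then $F_H(\alpha+\kappa)\ge\ell(\alpha)$. If $\kappa=0$, then $f_H(\alpha)=\ell(\alpha)$.
\end{proposition}
\textit{Proof}. Put $s=\ell(\alpha)$ and $c=\alpha-s=(1-\beta)(\alpha_0-f_0)$. Note that $q-1-qc=(q-1)s$. Fix $\eps>0$, and let $G_n$ be the set of $\sigma\in\ma^n$ such that
\[
\nu_\bp[\sigma]\ge\lambda^{(c+\eps)n}\nu_W[\sigma],\qquad
\prod_{j\le n,\,j\notin W}p^*_{\sigma_j}\ge\lambda^{((1-\beta)f_0+\eps)n}.
\]
By the law of large numbers, $\nu_W$-almost every $\omega$ has $\omega|n\in G_n$ for all large $n$. For a grid interval $J$ of length $\lambda^n$ let
\[
\eta_n(J)=\nu_W\{\omega:\omega|n\in G_n,\ \pi(\omega|n)\in J\}.
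\]
If $J^+$ is a suitable $O(\lambda^n)$-neighborhood of $J$, then
\begin{equation}\label{eq:domination}
\mu(J^+)\ge\lambda^{(c+\eps)n}\eta_n(J).
\end{equation}

A word in $G_n$ has at most $\lambda^{-((1-\beta)f_0+\eps)n}$ possible restrictions to the complement of $W$. For each of them, $\pi(\sigma)$ lies within $O(\lambda^n)$ of a fixed translate of $K_W$. So for large $n$ at most $\lambda^{-(s+\kappa+2\eps)n}$ intervals have $\eta_n(J)>0$. By Borel--Cantelli, the interval containing $\pi(\omega|n)$ eventually has $\eta_n(J)\ge\lambda^{(s+\kappa+3\eps)n}$, almost surely. Letting $\eps\to0$, (\ref{eq:domination}) shows that $\udim\mu\le\alpha+\kappa$ at $\pi\nu_W$-almost every point.

Next, (\ref{eq:tau}) and (\ref{eq:domination}) give, for large $n$,
\[
\sum_J\eta_n(J)^q\le\lambda^{((q-1)s-(q+1)\eps)n}.
\]
Let $\eps'=2(q+1)\eps/(q-1)$. By H\"older's inequality, any family of $O(\lambda^{-(s-\eps')n})$ intervals has exponentially small $\eta_n$-mass. Apply this to the intervals within $O(\lambda^n)$ of a point $x$ with $\pi\nu_W(B(x,\lambda^n))\ge\lambda^{(s-\eps')n}$. Borel--Cantelli shows that $\pi\nu_W$ has lower local dimension at least $s$ almost everywhere. This proves the first claim.

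By (\ref{eq:upper}), the set where $\ldim\mu\le\alpha'$ is $\pi\nu_W$-null for each $\alpha'\in(\alpha_0,\alpha)$. So if $\kappa=0$, then $\dim\mu=\alpha$ almost everywhere. $\blacksquare$

\medskip

The converse will first be obtained at each finite scale, in the following form.
\begin{itemize}
\item[$(*)$] There are $\beta\in(0,1)$ and sets $W_N$, $N\ge1$, such that
\[
\Delta_N(W_N)=o(N),\qquad\max_{n\le N}\big||W_N|_n-\beta n\big|=o(N).
\]
\end{itemize}
The sets $W_N$ need not be related to each other. The next two results assemble them into one set of any prescribed density.

\begin{lemma}\label{lemma:independent}
Assume $(*)$, and fix $\gamma\in(0,1)$ and $\eps>0$. For all large $N$ and every $V\subset[1,N]$ there is $R\subset[1,N]$ such that $\Delta_N(R)\le\eps N$ and, for all $n\le N$,
\[
\big||R|_n-\gamma n\big|\le\eps N,\qquad\big||R\cap V|_n-\gamma|V|_n\big|\le\eps N .
\]
\end{lemma}
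\textit{Proof}. Let $W=W_{2N}$. Fix a small $\eta>0$, put $M=\lfloor\eta N\rfloor$, and let $k$ be uniform on $\{1,\ldots,M\}$. For $j\in(M,2N]$ we have $\Prob(j\in W+k)=\beta+o(1)$, uniformly. On this range define the pseudometric
\[
\rho(j,j')=\Prob(\text{exactly one of }j,j'\text{ lies in }W+k).
\]
We claim that for $j\in(M,N]$ the ball $E_j=\{j'\in(M,N]:\rho(j,j')\le\eta\}$ has $O_\beta(\eta N)$ elements.

Indeed, $\rho(j,j+1)=o(1)$ because $W$ has few boundary points. The mean of $\rho(j,j+s)$ over $1\le s\le\eta M$ is $2\beta(1-\beta)+o(1)$. So for $0\le i\le\beta(1-\beta)/(5\eta)$ there are $s_i\in[0,\eta M]$ with $\rho(j,j+s_i)=5i\eta+o(1)$. Shifting both arguments by $s_i$ changes $\rho$ by at most $s_i/M\le\eta$. Hence $\rho(j,\cdot)$ is within $2\eta+o(1)$ of $5i\eta$ on $E_j+s_i$. These translates are therefore disjoint subsets of $[1,2N]$, and the claim follows.

Take $v_0$ large, $u_0=\lceil-\beta^{-v_0}\ln(1-\gamma)\rceil$, and independent copies $k_{u,v}$ of $k$. Put
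\[
R=[1,N]\cap\bigcup_{u\le u_0}\ \bigcap_{v\le v_0}(W+k_{u,v}).
\]
By Lemma \ref{lemma:operations}, $\Delta_N(R)=o(N)$ for all values of the $k_{u,v}$. For $j,j'\in(M,N]$ with $j'\notin E_j$,
\begin{align*}
\Prob(j\notin R)&=(1-\beta^{v_0})^{u_0}+o(1),\\
\Prob(j,j'\notin R)&\le\big(1-2\beta^{v_0}+(\beta-\eta/2)^{v_0}\big)^{u_0}+o(1).
\end{align*}
As $v_0\to\infty$ the main terms tend to $1-\gamma$ and $(1-\gamma)^2$. So, choosing $v_0$ and then $N$ large, we have for every $V'\subset[1,N]$
\[
\E\big(|R\cap V'|-\gamma|V'|\big)^2=O_\beta(\eta N^2).
\]
Apply Chebyshev's inequality to $[1,n]$ and $V\cap[1,n]$, for $O(1/\eps)$ evenly spaced values of $n$. If $\eta$ is small enough, some outcome has all the required properties. $\blacksquare$

\begin{proposition}\label{prop:gluing}
Assume $(*)$. For every $\beta'\in(0,1)$ there is $W\subset\bbn$ of density $\beta'$ with $\Delta_N(W)=o(N)$.
\end{proposition}
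\textit{Proof}. For $L\ge1$ let $\gamma(L)=1-(1-\beta')^{1/L}$, and let $\eps(L)\le4^{-L}$ be a small number to be specified. Choose a nondecreasing sequence of integers $L_i\to\infty$ growing so slowly that, for all large $i$, we have $L_{i+2L_i}\le L_i+1$ and Lemma \ref{lemma:independent} applies with $N=2^i$, $\gamma=\gamma(L_i)$ and $\eps=\eps(L_i)$.

Let $R_i$ be empty for small $i$. For large $i$, apply the lemma with $V=[1,2^i]\setminus\bigcup_{l<i}R_l$, and obtain $R_i$ by deleting from the resulting set its elements up to $2^{i-L_i}$. Put $W=\bigcup_iR_i$.

Let $2^k<N\le2^{k+1}$ with $k$ large. Only the $R_i$ with index in $I_k=\{i>k:i-L_i\le k\}$ can meet $(2^k,N]$. There are $L_k$ or $L_k+1$ such indices, and each has $L_i\in\{L_k,L_k+1\}$. Adding $R_i$ multiplies the size of the uncovered part of $(2^k,N]$ by $1-\gamma(L_i)$, up to an error $2\eps(L_i)2^i$. The factors have product $1-\beta'+o(1)$, and the errors have sum $o(N)$. Hence $W$ has density $\beta'$.

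By Lemma \ref{lemma:operations}, if $\eps(L)$ is small enough in terms of $L$ alone, then $\bigcup_{i\in I_k}R_i$ has defect at most $N/L_k$ at scale $N$. The rest of $W\cap[1,N]$ lies in $\bigcup_{i\le k}R_i$, which has at most $\sum_{i\le k}(\gamma(L_i)+\eps(L_i))2^i=o(N)$ elements. Adding $o(N)$ positions changes the defect by $o(N)$. $\blacksquare$

\medskip

We now pass from entropy to covering numbers, which removes the weights.

\begin{proposition}\label{prop:covering}
If $W$ has density $\beta$ and $\Delta_N(W)=o(N)$, then $\udim_MK_W\le\beta$.
\end{proposition}
\textit{Proof}. By Lemma \ref{lemma:lower}, $H_N(Z_{W\setminus W^i})\ge\beta N-o(N)$. So adding $Z_{W^i}$ to $Z_{W\setminus W^i}$ raises $H_N$ by $o(N)$. By (\ref{eq:kv}), the same is true when an independent copy of $Z_{W^i}$ is added to any independent sum containing $Z_W$. Therefore, for each fixed $k$, the sum $Y$ of $k$ independent copies of $Z_W$ satisfies
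\[
H_N(Y)\le\beta N+o(N).
\]
Write $Y=\sum_{j\in W}\zeta_j\lambda^j$, where the $\zeta_j$ are independent copies of a sum $\zeta$ of $k$ random digits. Let $\xi$ be a further independent digit with law $\bp$, and put
\[
e_k=H(\xi+\zeta)-H(\zeta)=\sum_ap_a\,\KL(a+\zeta\,\|\,\xi+\zeta).
\]
Since $H(\zeta)=O(\log k)$, we have $\liminf_ke_k=0$. If $\xi'$ is a digit with an arbitrary law, independent of $\zeta$, then the mutual information satisfies
\[
I(\xi';\xi'+\zeta)\le\max_a\KL(a+\zeta\,\|\,\xi+\zeta)\le e_k/\min_ap_a .
\]
Let $\sigma=(\sigma_j)_{j\in W\cap[1,N]}$ be any random word independent of the $\zeta_j$, and let $U=\sum\sigma_j\lambda^j$. By data processing and the independence of the $\zeta_j$,
\begin{align*}
H_N(U)&\le H_N(U+Y)+O(1)\le H_N(Y)+I\big(\sigma;(\sigma_j+\zeta_j)_j\big)+O(1)\\
&\le\beta N+Ne_k/\min_ap_a+o(N).
\end{align*}
Choose $\sigma$ so that $\lfloor\lambda^{-N}U\rfloor$ is uniform on all of its possible values. Then $H_N(U)$ is, up to $O(1)$, the logarithm of the $\lambda^N$-covering number of $K_W$. Let $N\to\infty$, and then make $e_k$ small. $\blacksquare$

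\medskip

The last lemma controls carries in an integer base.

\begin{lemma}\label{lemma:carries}
Let $d\ge2$ and $r\ge0$ be integers, and let $A\subset\bbn$ be finite. The sums $\sum_{n\in A}c_nd^{-n}$ with integer coefficients $|c_n|\le d^r$ take at most $d^{|A+\{0,\ldots,r+3\}|}$ values.
\end{lemma}
\textit{Proof}. Split $A$ according to the maximal intervals of $A+\{0,\ldots,r+3\}$. A piece with least element $u$ and greatest element $v$ contributes a multiple of $d^{-v}$ of modulus at most $2d^{r-u}$. This leaves at most $d^{r+3+v-u}$ values, while the corresponding interval has $r+4+v-u$ elements. $\blacksquare$

\section{Proof of the main results}

\textbf{Proof of Theorem \ref{theo:criterion}}. By (\ref{eq:upper}), $f_H\le F_H\le\tau^*$ on the gap. So 2 implies 1, and the last assertion follows from the equivalences. Proposition \ref{prop:sufficient} shows that 3 implies 1 and that 4 implies 2, and clearly 4 implies 3. By Propositions \ref{prop:gluing} and \ref{prop:covering}, $(*)$ implies 4.

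It remains to deduce $(*)$ from 1. Suppose that $F_H(\alpha)=\ell(\alpha)$, and let $\beta$ be given by (\ref{eq:beta}).

\bigskip

\textbf{First step}. We construct nearly extremal laws on words. By (\ref{eq:upper}), for each $\eps>0$ the set where $\alpha-\eps<\ldim\mu\le\udim\mu\le\alpha$ has dimension $\ell(\alpha)$. On a subset of dimension greater than $\ell(\alpha)-\eps$, the corresponding bounds for $\mu(B(x,r))$ hold uniformly for small $r$. Lower box dimension is at least Hausdorff dimension. So, letting $\eps\to0$ slowly, we obtain $3\lambda^N$-separated finite sets $E_N$ such that $\log|E_N|\ge\ell(\alpha)N-o(N)$ and
\begin{equation}\label{eq:masses}
-\log\mu(B(x,\lambda^n))=\alpha n+o(N)\qquad(x\in E_N,\ 0\le n\le N).
\end{equation}
All error terms in this proof are uniform in $n\le N$. By (\ref{eq:tau}) and (\ref{eq:masses}),
\begin{equation}\label{eq:count}
E_N\text{ is covered by }\lambda^{-\ell(\alpha)n-o(N)}\text{ intervals of length }\lambda^n .
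\end{equation}

Choose $x\in E_N$ uniformly, and then choose $\omega$ according to $\nu_\bp$ conditioned on $\pi(\omega)\in B(x,\lambda^N)$. Let $P_N$ be the law of $\omega$, and let $\sigma=\omega|N$. Then
\[
H_N(\pi(\sigma))=\ell(\alpha)N+o(N),\qquad
\KL(\sigma\|\bp^N)\le(\alpha-\ell(\alpha))N+o(N).
\]
Since $q\alpha-\ell(\alpha)=q-1$, it follows that
\begin{equation}\label{eq:extremal}
(q-1)H_N(\pi(\sigma))+q\,\KL(\sigma\|\bp^N)\le(q-1)N+o(N).
\end{equation}

\bigskip

\textbf{Second step}. Let $\overline P_N$ be the average of the first $N$ shifts of $P_N$. We show that
\begin{equation}\label{eq:limit}
\overline P_N\to\nu:=\beta\nu_\bp+(1-\beta)\nu_{\bp^*},\qquad H(\sigma)=Nh(\nu)+o(N).
\end{equation}
Pass to a subsequence along which $\overline P_N$ tends to an invariant measure $\nu$, with ergodic decomposition $\int\nu'\,d\Omega(\nu')$. Put $J_n=\lfloor\lambda^{-n}\pi(\omega|n)\rfloor$. For a law $P$ on $\ma^\bbn$ write
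\[
G_n(P)=H_P(\omega|n\mid J_n),\qquad\Lambda(P)=-\int\log p_{\omega_1}\,dP .
\]
The function $G_n$ is concave and continuous, and the left side of (\ref{eq:extremal}) equals
\[
qN\Lambda(\overline P_N)-H(\sigma)-(q-1)G_N(P_N).
\]

Cut $\sigma$ into blocks of length $k$ and reveal them from left to right. Given $J_N$ and the earlier letters, the value of $J_k$ on the current block has $O(1)$ possibilities. Averaging over the $k$ choices of offset and using concavity,
\[
G_N(P_N)\le\frac Nk\big(G_k(\overline P_N)+O(1)\big)+O(k).
\]
Moreover $G_k(\nu)\le H_\nu(\omega|k)-\int H_{\nu'}(J_k)\,d\Omega$. Let $N\to\infty$ and then $k\to\infty$. Using (A) and $h(\nu)=\int h(\nu')\,d\Omega$, we obtain the first of the bounds
\begin{equation}\label{eq:usc}
\limsup\frac{G_N(P_N)}N\le\int(h(\nu')-1)_+\,d\Omega,\qquad
\limsup\frac{H(\sigma)}N\le h(\nu).
\end{equation}
The second follows from the same cutting into blocks. So (\ref{eq:extremal}) gives
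\[
\int\Big(q\Lambda(\nu')-h(\nu')-(q-1)(h(\nu')-1)_+\Big)\,d\Omega\le q-1 .
\]
If $h(\nu')\ge1$, the integrand is $q-1+q(\Lambda(\nu')-h(\nu'))$. This is at least $q-1$, with equality only for $\nu'=\nu_\bp$. If $h(\nu')\le1$, the integrand is
\[
q-1+\Big(-\int\log p^*_{\omega_1}\,d\nu'-h(\nu')\Big).
\]
This is at least $q-1$, with equality only for $\nu'=\nu_{\bp^*}$.

Hence $\nu=\gamma\nu_\bp+(1-\gamma)\nu_{\bp^*}$ for some $\gamma$, and both bounds in (\ref{eq:usc}) are attained as limits. Subtracting them,
\[
H_N(\pi(\sigma))/N\to\gamma+(1-\gamma)f_0 .
\]
The first step forces $\gamma=\beta$. As the subsequence was arbitrary, (\ref{eq:limit}) holds.

\bigskip

\textbf{Third step}. We replace $P_N$ by a product measure. Let $\mathbf W$ be the random set of $j\le N$ for which the empirical distribution of $\omega_j,\ldots,\omega_{j+m-1}$ is closer to $\bp$ than to $\bp^*$. Under $\nu$, this test identifies the ergodic component with probability tending to $1$ as $m\to\infty$. So if $m=m_N\to\infty$ slowly enough, (\ref{eq:limit}) gives
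\[
\E\,\partial_N(\mathbf W)=o(N),\quad \E|\mathbf W|=\beta N+o(N),\quad
\E\big(-\log\nu_{\mathbf W}[\sigma]\big)=Nh(\nu)+o(N).
\]
The first estimate implies $H(\mathbf W)=o(N)$. Thus the relative entropy of $\sigma$ given $\mathbf W$, with respect to $\nu_{\mathbf W}$, has expectation
\[
\E\big(-\log\nu_{\mathbf W}[\sigma]\big)-H(\sigma\mid\mathbf W)=o(N).
\]
For each $\eps>0$, the event $|\mathbf W|\ge(\beta-\eps)N$ has probability at least $\eps/2$ for large $N$. By Markov's inequality we can therefore fix a value $W=W_N$ of $\mathbf W$ such that
\[
\partial_N(W)=o(N),\qquad|W|\ge\beta N-o(N),
\]
and the conditioned word, still called $\sigma$, has relative entropy $o(N)$ with respect to $\nu_W$.

By (C), $\sigma$ can be coupled to a word $\sigma'$ with law $\nu_W$ so that they differ in $o(N)$ places on average. The sequence of differences $\sigma_j-\sigma'_j$ then has entropy $o(N)$. Consequently, for $n\le N$,
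\begin{align}
H_n(\pi(\sigma))&=H_n(X_W)+o(N),\label{eq:coupled1}\\
\KL(\sigma|n\,\|\,\bp^n)&=(\alpha_0-f_0)(n-|W|_n)+o(N).\label{eq:coupled2}
\end{align}
The point $\pi(\sigma)$ is still within $O(\lambda^N)$ of $E_N$. So (\ref{eq:count}) and (\ref{eq:coupled1}) give
\[
H_n(X_W)\le\ell(\alpha)n+o(N).
\]
For $n=N$ the right side is at most $|W|+f_0(N-|W|)+o(N)$. Lemma \ref{lemma:lower}, applied on $(0,n]$ and on $(n,N]$, now shows that
\begin{equation}\label{eq:profile}
H_n(X_W)=|W|_n+f_0(n-|W|_n)+o(N)\qquad(n\le N).
\end{equation}
Comparing the last two displays, $|W|_n\le\beta n+o(N)$.

On the other hand, by (\ref{eq:masses}) each value of $J_n$ that occurs has $\nu_\bp$-probability at most $\lambda^{\alpha n-o(N)}$. Hence
\[
\KL(\sigma|n\,\|\,\bp^n)+H_n(\pi(\sigma))\ge\alpha n-o(N).
\]
By (\ref{eq:coupled1})--(\ref{eq:profile}) this reads $|W|_n+\alpha_0(n-|W|_n)\ge\alpha n-o(N)$, that is, $|W|_n\ge\beta n-o(N)$. This proves the second half of $(*)$.

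\bigskip

\textbf{Fourth step}. We show that $Z_W$ has almost no entropy at the scales outside $W$. Fix $\eps>0$, take $\delta$ from (B), and cut $(0,N]$ into blocks $(k,k+l]$ with $l$ large.

Consider a block disjoint from $W$. Let $\theta$ be the conditional law of the fractional part of $\lambda^{-k}Z_W$ given its integer part. The increment of $Z_W$ over the block is $\E H_l(\theta)+O(1)$. By (\ref{eq:mono}), in bounding the increment of $X_W$ from below we may keep only $Z_W$ and the digits in the block. Conditioning on the integer part then gives the lower bound $\E H_l(\theta*\mu^*)-O(1)$. By (A) and (B), every $\theta$ satisfies
\[
H_l(\theta*\mu^*)\ge f_0l+\delta\big(H_l(\theta)-\eps l\big)-o(l).
\]
Over a block inside $W$, the increment of $X_W$ is at least $l-o(l)$. Let $\Sigma$ be the sum of the increments of $Z_W$ over the blocks disjoint from $W$. Adding up, for $l$ and then $N$ large,
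\[
H_N(X_W)\ge|W|+f_0(N-|W|)+\delta(\Sigma-\eps N)-\tfrac12\delta\eps N .
\]
By (\ref{eq:profile}), $\Sigma\le2\eps N$ for large $N$. The remaining blocks contribute at most $|W|+O(N/l)+o(N)$ to $H_N(Z_W)$. Since $\eps$ is arbitrary, $\Delta_N(W_N)=o(N)$, and $(*)$ is proved. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{theo:field}}. After rescaling by a common denominator, the digits lie in $\mathcal R_d$, with a common value of $k$. Let
\[
W=\{n\ge1:s_2(n)\le\tfrac12\log_2n\}.
\]
For $n$ uniform on $[1,N]$, the ratio $(s_2(n)-\frac12\log_2N)/\sqrt{\log_2N}$ converges in law to a centered Gaussian, by the de Moivre--Laplace theorem. In particular $W$ has density $1/2$.

Expanding the digits, each point of $K_W$ has the form $\sum_nc_nd^{-n}$ with integers $|c_n|\le(n+2)^{k+1}$. By subadditivity of $s_2$, we have $c_n=0$ unless $s_2(n)\le\frac12\log_2n+k$. The terms with $n>N$ contribute $O(N^{k+1}d^{-N})$.

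To the other terms apply Lemma \ref{lemma:carries}, with $A$ the set of admissible $n\le N$ and $r=O(\log N)$. Every $n\in A+\{0,\ldots,r+3\}$ satisfies
\[
s_2(n)\le\tfrac12\log_2N+O(\log\log N).
\]
Since $\log\log N=o(\sqrt{\log N})$, there are at most $N/2+o(N)$ such $n$. Hence $\udim_MK_W\le1/2$, and Theorem \ref{theo:criterion} applies. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{theo:families}}. We use two facts about non-degenerate families from \cite[Theorem 1.8 and Section 5.4]{Ho}. Exponential separation holds outside a set of dimension zero. Also there are $C,b>0$ such that, if $\omega_1\ne\omega'_1$, then $\{u:|\pi_u(\omega)-\pi_u(\omega')|\le r\}$ is covered by $C$ intervals of length $Cr^b$. The second fact comes from a lower bound on finitely many derivatives, which is uniform by compactness.

A phase transition requires $\lambda(u)|\ma|>1$. So it suffices to fix $\eta>0$ and show that the set $\mathcal E$ of $u$ with $\lambda(u)|\ma|\ge1+\eta$ that satisfy condition 4 of Theorem \ref{theo:criterion} has dimension zero. Suppose that $\dim_H\mathcal E>s>0$. Put $\rho=(\max_u\lambda(u))^{bs}$, and choose $\beta\in(0,1)$ with $|\ma|^{-\beta}\ge\rho$.

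For small $\eps>0$ let $\mathcal W_N$ consist of the sets $W\subset[1,N]$ such that $\partial_N(W)\le\eps N$ and $||W|_n-\beta n|\le\eps N$ for all $n\le N$. Then $|\mathcal W_N|\le e^{\eps'N}$ for large $N$, where $\eps'\to0$ as $\eps\to0$. Let $Q_W(u)$ be the probability that two independent uniform words indexed by $W$ give sums within $\lambda(u)^N$ of each other.

If $u\in\mathcal E$, then condition 4 and the Cauchy--Schwarz inequality show that for all large $N$
\begin{equation}\label{eq:collisions}
\sum_{W\in\mathcal W_N}Q_W(u)\ge\lambda(u)^{(\beta+\eps)N}\ge\Big(\frac{1+\eta}{|\ma|}\Big)^{(\beta+\eps)N}.
\end{equation}
The set of $u$ satisfying (\ref{eq:collisions}) for all large $N$ is Borel and has dimension greater than $s$. So it carries a probability measure $\mathfrak m$ with $\mathfrak m(B(u,r))=O(r^s)$.

Sort pairs of words by the first position $n$ at which they differ. For $W\in\mathcal W_N$ this gives
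\[
\int Q_W\,d\mathfrak m\le|\ma|^{-|W|}+O(1)\sum_{n\le N}|\ma|^{-|W|_{n-1}}\rho^{N-n}
=O\big(N|\ma|^{-(\beta-\eps)N}\big).
\]
Sum over $\mathcal W_N$. For small $\eps$ the result is exponentially smaller than the right side of (\ref{eq:collisions}), which contradicts Fatou's lemma. $\blacksquare$

\section{Examples and applications}

The measure $\mu_t$ has $\lambda=1/3$, digits $0,2,2t,2+2t$, and weights $\frac19,\frac29,\frac29,\frac49$. Hence
\[
T(q)=2q-2\log_3(1+2^q).
\]
We have $T'(1)>1$ and $T(3)=2$, which gives the values of $q_0$ and $\alpha_0$ in the introduction.

Exponential separation for irrational $t$ is a known observation; compare the proof of \cite[Theorem 1.6]{Ho}. Distinct words of length $n$ give sums that differ by $3^{-n}|u+tv|$, for integers $(u,v)\ne(0,0)$ with $|v|<3^n$. If $Q$ is a continued fraction denominator of $t$ and $3^n\le Q<3^{n+1}$, then $|u+tv|\ge1/(2Q)$.

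\bigskip

\textbf{Proof of Theorem \ref{theo:cantor}}. Item 1 is a case of Theorem \ref{theo:field}. The coding of the Cantor set is injective, so the family is non-degenerate and item 2 is a case of Theorem \ref{theo:families}.

For item 3, take a small $\kappa=2^{-r}$, and let $\beta$ correspond to $\alpha-3\kappa$ in (\ref{eq:beta}). We find a set $W$ of density $\beta$, and a set of $t$ of positive dimension for which $\udim_MK_W\le\beta+3\kappa$. Proposition \ref{prop:sufficient} then gives $F_H(\alpha)\ge\ell(\alpha)-9\kappa$ for the irrational $t$ in this set. Removing the exceptional set of item 2 finishes the proof.

For $i\ge2$ and $n\ge16$ put
\[
N_i=2^{2^{i-2}},\qquad w_i(n)=\max\{0,\,1-|\log_2\log_2n-i|\}.
\]
With $\{\cdot\}$ denoting the fractional part, define
\begin{align*}
W&=\big\{n\ge16:\{n/N_i\}<\beta^{w_i(n)}\text{ for all }i\big\},\\
S&=\big\{s\ge0:\{s/N_i\}<\kappa\text{ for all }i\text{ with }N_i^8>s\big\}.
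\end{align*}

The set $S$ has positive lower density. Indeed, for large $s$ each condition says that a block of $r$ binary digits of $s$ vanishes, namely those just below position $2^{i-2}$. Among any $r+1$ consecutive large integers, some position $m$ lies in no block. For $s\in[2^m,2^{m+1})$ only the three indices with $m/8<2^{i-2}\le m$ impose a restriction. So $S$ contains at least $2^{m-3r}$ of these $s$. It follows that the numbers
\[
t=\sum_{s\in S}t_s3^{-s},\qquad t_s\in\{0,1\},
\]
form a set of positive Hausdorff dimension. Fix one of them.

Given a large $N$, let $l=\lfloor\log_2\log_2N\rfloor$. Then $N_l^4\le N<N_l^8$ and $w_l(N)+w_{l+1}(N)=1$. On $[N/\log N,N]$ we have $w_i(n)=w_i(N)+o(1)$. So $W\cap[1,N]$ differs in $o(N)$ places from
\[
W'=\big\{n\le N:\{n/N_i\}<\beta^{w_i(N)}\text{ for }i=l,l+1\big\}.
\]
Since $N_{l+1}=N_l^2\le\sqrt N$, we have $|W'|=\beta N+o(N)$. Thus $W$ has density $\beta$, and at scale $3^{-N}$ the covering numbers of $K_W$ and $K_{W'}$ agree up to a factor $3^{o(N)}$.

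A point of $K_{W'}$ equals $\sum_{n\in A}c_n3^{-n}+O(N3^{-N})$, where $A=(W'+S)\cap[1,N]$ and the $c_n$ are integers of size $O(N)$. Apply Lemma \ref{lemma:carries}. The enlargement of $A$ there has length $O(\log N)=o(N_l)$. So every $n$ in the enlarged set satisfies
\[
\{n/N_i\}<\beta^{w_i(N)}+\kappa+o(1)\qquad(i=l,l+1).
\]
The number of such $n$ is at most
\[
\big(\beta^{w_l(N)}+\kappa\big)\big(\beta^{w_{l+1}(N)}+\kappa\big)N+o(N)\le(\beta+3\kappa)N+o(N).
\]
Hence $\udim_MK_W\le\beta+3\kappa$. $\blacksquare$

\bigskip

For $1/3\le t\le3$ the support of $\mu_t$ is the interval $[0,1+t]$, so the conjecture of \cite{S05} applies to it. The restriction proposed there does not repair the formalism in the gap.

\begin{corollary}
For all $t\in[1/3,3]$ outside a set of dimension zero, and every non-degenerate closed interval $K\subset(0,1+t)$, the measure $\mu_t|_K$ violates the multifractal formalism at every $\alpha\in(\alpha_0,1)$.
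\end{corollary}
\textit{Proof}. The measure $\mu_t|_K$ lies between $\mu_t$ and a multiple of a similar copy of $\mu_t$. So it has the same $L^q$-spectrum for positive $q$, and its Legendre transform equals $\ell>0$ on the gap. Its local dimensions agree with those of $\mu_t$ except at the endpoints of $K$. Now use item 2 of Theorem \ref{theo:cantor}. $\blacksquare$

\medskip

The family with digits $\{0,1\}$ and parameter $\lambda$ is also non-degenerate. Theorem \ref{theo:families} therefore gives the following.

\begin{corollary}
For all $\lambda\in(1/2,1)$ outside a set of dimension zero, every biased Bernoulli convolution with ratio $\lambda$ and a phase transition violates the multifractal formalism on its whole gap.
\end{corollary}

\section{Remarks and open questions}

\begin{enumerate}
\item
When the conditions of Theorem \ref{theo:criterion} fail, we prove $f_H\le F_H<\tau^*$ but do not compute either spectrum. Theorem \ref{theo:cantor} shows that $F_H(\alpha)$ takes infinitely many values even within one family. Which functions occur? We do not know whether item 3 of that theorem holds for $f_H$.

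\item
Although condition 3 fails for almost every parameter, we have not disproved it for any natural one. Does the formalism hold on the gap for $\mu_{\sqrt2}$? In the proof of Theorem \ref{theo:field}, $W$ is almost invariant under translation by all positions of nonzero digits of $t$ at once. The question is therefore akin to asking whether the nonzero digits of $\sqrt2$ occupy an essential component.

\item
Our examples of condition 3 use an integer base to absorb carries. Can the condition hold when $1/\lambda$ is neither a Pisot nor a Salem number? A negative answer would extend the last corollary to all such exponentially separated parameters, including $\lambda=2/3$.

\item
Equal contraction ratios are used to write $Z_W$ as a sum of independent terms and to translate sets of positions. We do not know the right criterion for unequal ratios. Our results say nothing about the part of the spectrum corresponding to negative $q$.
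\end{enumerate}

\end{document}
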